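\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\setlist[enumerate,1]{label=(\roman*),noitemsep,topsep=2pt}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb R}

\title{Potential or Chaos:\\ Ordinal Potentials in Mixed Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Monderer and Shapley (1996) left open the characterization of differentiable ordinal potential games, and noted that ordinal potentials need not survive randomization. We solve the characterization problem for completely mixed strategies in every finite two-player game, and in every finite game with a connected interaction graph. No regularity is assumed of the potential. With a connected graph, the absence of improvement cycles already yields a multilinear ordinal potential. If the graph is complete, or connected with pairwise additive payoffs, then either the game is a weighted potential game or strict better replies lead from any completely mixed profile to any other, apart from profiles at which some player is entirely indifferent. The second alternative holds generically once every player has three actions, even in games with strictly dominant strategies. With two players, exactly three explicit families must be added to the weighted potential games. We also give a local differential test for smooth games with multidimensional strategies.
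\end{abstract}

\section{Introduction}

An ordinal potential is a single function that rises exactly when a deviating player gains. Its existence rules out cycles of better replies, which makes it a basic tool for proving that adjustment processes settle down. \citet{MS} characterized exact potentials by the equality of cross-partial derivatives. They remarked that they knew no useful analogue for differentiable ordinal potential games.

The most common differentiable games are mixed extensions of finite games. A weighted potential of a finite game extends to mixed strategies, but an ordinal potential need not; \citet{MS} credit an example to Sela. The following game shows how badly the extension can fail.

\begin{center}
\begin{tabular}{c@{\qquad}ccc}
\toprule
 &$L$&$C$&$R$\\
\midrule
$T$&$3,3$&$3,2$&$3,0$\\
$M$&$1,3$&$2,1$&$1,0$\\
$B$&$0,3$&$0,2$&$0,0$\\
\bottomrule
\end{tabular}
\end{center}

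\noindent Each player ranks her three actions in the same strict order whatever the other does, so the sum of the two ranks is an ordinal potential on pure profiles. Now let the row player choose between $M$ and $\frac12T+\frac12B$, and the column player between $C$ and $\frac12L+\frac12R$. Their better replies cycle as in matching pennies. Our results imply much more: every completely mixed profile of this game can be reached from every other by finitely many strict unilateral improvements. Play can travel from arbitrarily near $(T,L)$ to arbitrarily near $(B,R)$.

Which finite games, then, have an ordinal potential in mixed strategies? We answer this in terms of an \emph{interaction graph}, which links two players when each can change the other's indifference curves.

Theorem \ref{thm:connected} treats connected graphs. If there is no improvement cycle among completely mixed profiles, then there is an ordinal potential that is itself an expected payoff, and it is unique up to positive affine transformations. Theorem \ref{thm:dichotomy} sharpens this when the graph is complete, or when it is connected and payoffs are sums of two-player terms. Such a game either has a weighted potential or behaves like the example above. Theorem \ref{thm:two} removes every hypothesis in the two-player case. It identifies, among other things, a class of games whose potential is a ratio of expected payoffs.

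The closest earlier results are of three kinds. \citet{VN} characterize ordinal potential games on arbitrary strategy sets by the absence of weak improvement cycles together with an order condition. That criterion quantifies over all paths and does not say which payoffs satisfy it. \citet{E} derives necessary differential conditions for smooth games at equilibrium points, and studies their local sufficiency. \citet{MU} characterize better-response equivalence between two finite games, and hence equivalence to a game of identical interests. There the common objective is an expected payoff by assumption; here that property is the conclusion. Our second theorem is also a noncooperative counterpart of the chaos theorems for majority voting \citep{McK,Sch}.

The proof has three steps. If some profile cannot be reached, the reachable set has a boundary, and moves that leave the mover indifferent slide along it. These moves force part of the boundary to be an analytic hypersurface (Section \ref{sec:walls}). The hypersurface is flat in each player's own strategy, and this forces it to be the zero set of a multilinear function (Section \ref{sec:rigidity}). That function, found from one small piece of boundary, turns out to be the potential (Section \ref{sec:global}).

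The characterization is not complete for all games. It leaves out games with three or more players whose graph is disconnected, including those in which everyone has two actions. It also leaves out general smooth games with one-dimensional strategies.

Section \ref{sec:setup} states the results and Section \ref{sec:proof} proves the first two theorems. Section \ref{sec:discussion} discusses the hypotheses, general smooth games, and related methods. Section \ref{sec:conclusion} concludes, and the Appendix contains the remaining proofs.

\section{Better Replies and Main Results}\label{sec:setup}

\subsection{Mixed Extensions and Potentials}

There are $n\ge2$ players. Player $i$ chooses $x_i$ from a nonempty bounded open convex set $X_i\subset\R^{d_i}$, where $d_i\geq 1$. Put $X=\prod_iX_i$ and $N=\sum_id_i$. A function on $X$ is \emph{multi-affine} if it is affine in each $x_j$ when the other strategies are fixed. Each payoff $u_i$ is multi-affine.

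The main example is a finite game in which $i$ has $d_i+1$ actions and $X_i$ is her set of completely mixed strategies, with the last probability omitted. Multi-affine functions are then exactly the expectations of functions of the pure profile.

Write $\partial_i$ for differentiation in $x_i$, and let $g_i:=\partial_iu_i\in\R^{d_i}$. This vector depends only on $x_{-i}$, and
\[
u_i(x_i',x_{-i})-u_i(x)=g_i(x_{-i})\cdot(x_i'-x_i).
\]
The move from $x$ to $(x_i',x_{-i})$ is an \emph{improvement} if this number is positive. We say that $x$ \emph{reaches} $y$ if a nonempty finite sequence of improvements in $X$ leads from $x$ to $y$. The game is \emph{acyclic} if no profile reaches itself. Let
\[
G:=\{x\in X: g_i(x_{-i})\ne0\text{ for every }i\}.
\]

\begin{defi}[Potentials]
A function $P:X\to\R$ is an \emph{ordinal potential} if $P(x_i',x_{-i})-P(x)$ and $u_i(x_i',x_{-i})-u_i(x)$ have the same sign (positive, zero or negative) for all $i$, $x$ and $x_i'$. It is a \emph{weighted potential} if the first difference equals $w_i$ times the second, for constants $w_i>0$.
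\end{defi}

An ordinal potential need not be continuous or even measurable. A weighted potential is multi-affine, and therefore extends to the closure of $X$, pure profiles included.

\subsection{The Interaction Graph}

The \emph{rank} of an affine map is the dimension of the linear span of its values. Restriction to a nonempty open set does not change it. A property holds \emph{generically} if it holds outside the zero set of a nonzero polynomial.

\begin{defi}[Links]
Player $j$ \emph{reorders} player $i\neq j$ if the affine map $x_j\mapsto g_i(x_j,x_{-ij})$ has rank at least two for some $x_{-ij}$. Two players are \emph{linked} if each reorders the other. The links form the \emph{interaction graph}.
\end{defi}

Thus $j$ reorders $i$ when two strategies of $j$ give $i$ nontrivial rankings of her own mixed strategies that are neither equal nor opposite. The rank condition says that a minor is nonzero, so if it holds for one $x_{-ij}$, it holds generically. If every player has at least three actions, the graph is complete for generic payoffs.

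A game is \emph{polymatrix} if each $u_i$ is a sum of terms $u_{ij}(x_i,x_j)$. The matrices $\partial_jg_i$ are then constant.

\subsection{Main Theorems}

\begin{thm}[Ordinal Potentials Can Be Taken Multi-Affine]\label{thm:connected}
If the interaction graph is connected, the following are equivalent:
\begin{enumerate}
\item the game is acyclic;
\item it has an ordinal potential;
\item it has a multi-affine ordinal potential $F$.
\end{enumerate}
In that case the multi-affine solutions of the linear system
\begin{equation}\label{eq:linear}
\partial_iH\wedge g_i\equiv0,\qquad i=1,\dots,n,
\end{equation}
are exactly the functions $H=\mu F+\kappa$ with $\mu,\kappa\in\R$.
\end{thm}

Equation \eqref{eq:linear} says that $\partial_iH$ and $g_i$ are linearly dependent. It is a finite linear system in the coefficients of $H$, so linear algebra produces the only candidate for the potential, up to sign and normalization.

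\begin{thm}[Potential or Chaos]\label{thm:dichotomy}
Suppose that the interaction graph is complete, or that it is connected and the game is polymatrix. Then exactly one of the following holds:
\begin{enumerate}
\item the game has a weighted potential;
\item every $x\in G$ reaches every $y\in G$.
\end{enumerate}
\end{thm}

In case (ii), any function that is nondecreasing along improvements is constant on $G$.

\begin{cor}[Local Cycles and Genericity]\label{cor:generic}
Under the hypotheses of Theorem \ref{thm:dichotomy}, a game without a weighted potential has an improvement cycle inside every nonempty open subset of $X$. Among finite games with fixed action sets of size at least three, alternative (ii) holds for generic payoffs.
\end{cor}

\begin{proof}
Shrinking the sets $X_i$ changes neither the graph nor the polynomial identities $\partial_iF=w_ig_i$ that define a weighted potential. So the first claim follows by applying the theorem to a small product set. For the second, the graph is generically complete. A weighted potential makes the matrices $\partial_1\partial_2u_1$ and $\partial_1\partial_2u_2$ proportional, which generically fails.
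\end{proof}

\subsection{All Two-Player Games}

For two players, write the profile as $(x,y)$, and put $a(y):=g_1$ and $b(x):=g_2$. Given vectors $a_0,a_1\in\R^{d_1}$ and $w\in\R^{d_2}$, abbreviate $s_0=a_0\cdot x$, $s_1=a_1\cdot x$ and $t=w\cdot y$.

\begin{thm}[Two-Player Classification]\label{thm:two}
A two-player game has an ordinal potential on $X$ if and only if, after possibly exchanging the players, one of the following holds:
\begin{enumerate}
\item it has a weighted potential;
\item $a=\alpha(y)v$ and $b=\beta(x)w$, where $\alpha$ and $\beta$ are positive affine functions;
\item $a=a_0+ta_1$ and $b=\beta(x)w$, where $\beta$ is a positive affine function;
\item $a=a_0+ta_1$ and $b=(\beta_0s_0+\beta_1s_1+\beta_2)w$, where $\beta_0\neq0$ and $\beta_1-\beta_0t>0$ on $X_2$.
\end{enumerate}
The vectors $v,w,a_0,a_1$ may be zero. In cases (ii)--(iv), ordinal potentials are given respectively by
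\[
v\cdot x+t,\qquad s_0+ts_1+Mt\quad(M>\sup|s_1|),\qquad
\frac{s_0+ts_1+\beta_2/\beta_0}{\beta_1-\beta_0t}.
\]
\end{thm}

In (ii) and (iii), one player's ranking never changes. Case (iv) allows both rankings to change. For example, let $p_1,p_2$ be the probabilities of the first two of three rows, and let $t$ be the probability of the second of two columns. The game
\[
u_1=p_1+tp_2,\qquad u_2=t(2p_1+4p_2-1)
\]
has no weighted potential, since its cross-partials $(0,1)$ and $(2,4)$ are not proportional. It has the ordinal potential $(2p_1+2tp_2-1)/(2-t)$.

\section{From One Boundary to a Global Potential}\label{sec:proof}

Throughout this section the interaction graph is connected. We use the following standard facts from real algebraic geometry \citep{BCR}.
\begin{itemize}[noitemsep,topsep=2pt]
\item Polynomials on $\R^m$ with no common factor have a common zero set of dimension at most $m-2$. Hence an irreducible polynomial that vanishes on a piece of hypersurface divides every polynomial vanishing on that piece.
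\item Removing an algebraic set of dimension at most $m-2$ does not disconnect a connected open subset of $\R^m$.
\item Outside a semialgebraic set of dimension at most $m-2$, the zero set of a nonzero polynomial is locally an analytic hypersurface.
\end{itemize}

\subsection{Traps and Walls}\label{sec:walls}

\begin{defi}[Traps and Walls]
A \emph{trap} is a relatively closed set $C\subseteq X$ that no improvement leaves. A \emph{wall} is a connected real-analytic hypersurface in $G$ having, at each of its points, a nonzero normal $(\lambda_1g_1,\dots,\lambda_ng_n)$ with all $\lambda_i\ge0$.
\end{defi}

Let $R(x)$ be the set of profiles reached from $x$, and let $C(x)$ be its closure in $X$. Improvements are defined by strict inequalities, so $C(x)$ is a trap. If $x\in G$, then $x\in C(x)$.

Fix $y\in G$. By continuity, there are a product neighborhood $U$ of $y$ and a nonempty open convex cone $K\subset\R^N$ such that $g_i(z_{-i})\cdot k_i>0$ for all $z\in U$, $k\in K$ and $i$. Letting the players move in turn shows that
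\begin{equation}\label{eq:cone}
z\text{ reaches }z+k\quad\text{whenever }z,z+k\in U\text{ and }k\in K.
\end{equation}

\begin{lem}[Boundaries of Traps]\label{lem:boundary}
Let $y\in G$.
\begin{enumerate}
\item If $y$ is an interior point of $C(x)$, then $x$ reaches $y$.
\item If $y$ is a boundary point of a trap $C$, then near $y$ the set $C$ is the epigraph of a Lipschitz function, in suitable linear coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), $R(x)$ is dense near $y$, so it meets the open set $U\cap(y-K)$. Now apply \eqref{eq:cone}.

For (ii), \eqref{eq:cone} puts $U\cap(y+K)$ inside $C$. It also makes $U\cap(y-K)$ disjoint from $C$, since otherwise $y$ would be an interior point. Fix $e\in K$. Every line parallel to $e$ and close to $y$ therefore passes, near $y$, from the complement of $C$ into $C$. By \eqref{eq:cone}, it does so exactly once, and the crossing height is a Lipschitz function of the line.
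\end{proof}

A \emph{neutral field} of player $i$ is a polynomial vector field whose only nonzero block is the $i$th, and for which that block equals
\begin{equation}\label{eq:neutral}
(g_i\cdot v)v'-(g_i\cdot v')v
\end{equation}
for fixed $v,v'\in\R^{d_i}$. We identify the field with this block. The neutral fields of $i$ span $g_i^\perp$ where $g_i\ne0$, and vanish elsewhere.

The flow of a neutral field moves $i$ along a line on which she is indifferent. Such a move is a limit of improvements, so the local flow preserves every trap, in both time directions. The local flow of a Lie bracket $[Y,Z]$ is a limit of compositions of short flows of $Y$ and $Z$. Since traps are closed, the flows of brackets of neutral fields preserve them too. All these flows consequently preserve the boundaries of traps.

Let $D_x\subseteq\R^N$ be the span at $x$ of the neutral fields and their pairwise brackets.

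\begin{lem}[At Most One Missing Direction]\label{lem:span}
There is a nonzero polynomial $\Delta$ such that, for $x\in X$, the condition $\Delta(x)\ne0$ implies $x\in G$ and $\dim D_x\ge N-1$.
\end{lem}

\begin{proof}
Put $\theta_k(\xi):=g_k\cdot\xi_k$. On $G$, the neutral fields span the common kernel of $\theta_1,\dots,\theta_n$, which has dimension $N-n$. Let $Y$ and $Z$ be neutral fields of distinct players $i$ and $j$. Differentiating $g_i\cdot Y=0$ along $Z$, and $g_j\cdot Z=0$ along $Y$, gives
\begin{equation}\label{eq:bracket}
\theta_i([Y,Z])=Y\cdot(\partial_jg_i)Z,\qquad
\theta_j([Y,Z])=-Z\cdot(\partial_ig_j)Y.
\end{equation}
Every other $\theta_k$ vanishes on $[Y,Z]$.

Suppose $i$ and $j$ are linked, and fix $x_{-ij}$ at which both rank conditions hold. The matrix $\partial_jg_i$ is then constant and nonzero. As $x_j$ varies, the hyperplanes $g_i^\perp$ span $\R^{d_i}$. As $x_i$ varies independently, the hyperplanes $g_j^\perp$ span $\R^{d_j}$. Hence $Y$ and $Z$ can be chosen so that $\theta_i([Y,Z])$ is a nonzero polynomial.

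Take a rooted spanning tree. For each nonroot player $i$, choose such a bracket $B_i$, with $j$ the parent of $i$. Order the nonroot players by depth. The matrix $(\theta_k(B_i))$ indexed by them is then triangular with nonzero diagonal entries. Let $\Delta$ be its determinant multiplied by $\prod_i|g_i|^2$.
\end{proof}

\begin{lem}[Existence of Walls]\label{lem:walls}
Let $C$ be a trap.
\begin{enumerate}
\item If $x\in X\cap\partial C$ and $\Delta(x)\ne0$, then a wall passes through $x$ with tangent space $D_x$.
\item If $\partial C$ meets $G$, then a wall exists.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\partial C$ is an analytic hypersurface near some point of $G$. By Lemma \ref{lem:boundary}, $C$ lies on one side of it. The inward normal $\nu$ satisfies $\nu_i\cdot\xi\ge0$ whenever $g_i\cdot\xi>0$. Thus $\nu_i=\lambda_ig_i$ with $\lambda_i\ge0$, and we have a wall.

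For (i), choose $N-1$ fields that are independent at $x$ from among the neutral fields and their brackets. Composing their flows, starting at $x$, embeds a small ball of $\R^{N-1}$ analytically into $\partial C$. By Lemma \ref{lem:boundary} and invariance of domain, its image is open in $\partial C$. So the image is a wall. All the flows preserve $\partial C$, so the tangent space contains $D_x$, and equals it by dimension.

For (ii), we may now assume that $\partial C\cap G\subseteq\{\Delta=0\}$. A Lipschitz hypersurface has Hausdorff dimension $N-1$. It therefore contains a point near which $\{\Delta=0\}$ is an analytic hypersurface. By invariance of domain, the two sets coincide near that point.
\end{proof}

\subsection{Every Wall Is Multi-Affine}\label{sec:rigidity}

The main step is the following local-to-global statement.

\begin{prop}[Rigidity of Walls]\label{prop:rigidity}
For every wall $S$, there is a multi-affine function $F$ that vanishes on a nonempty open piece of $S$ and satisfies
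\begin{equation}\label{eq:weights}
\partial_iF=h_ig_i,\qquad i=1,\dots,n,
\end{equation}
where each $h_i$ is a nonzero rational function of $x_{-i}$.
\end{prop}

It rests on a fact about two players.

\begin{lem}[Flatness in Both Variables]\label{lem:flat}
Let $U\subset\R^d$ and $V\subset\R^{d'}$ be open and convex. Let $a:V\to\R^d$ and $b:U\to\R^{d'}$ be nowhere vanishing affine maps of rank at least two. Suppose that $c$ and $e$ are analytic functions, and that the equations
\[
a(y)\cdot x=c(y)\qquad\text{and}\qquad b(x)\cdot y=e(x)
\]
define the same nonempty subset $S$ of $U\times V$. Then $c$ is affine.
\end{lem}

\begin{proof}
Let $H_y:=\{x\in\R^d:a(y)\cdot x=c(y)\}$, and let $V'$ be the nonempty open set of $y$ for which $H_y$ meets $U$. If $(x,y)\in S$ and $\eta\perp b(x)$, then $(x,y+\tau\eta)\in S$ for small $\tau$. Hence $c(y+\tau\eta)=a(y+\tau\eta)\cdot x$ is affine in $\tau$. The Hessian of $c$ at $y$, as a quadratic form, therefore vanishes on $b(x)^\perp$ for every $x\in H_y\cap U$.

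Suppose that $b$ has rank at least two on $H_y$ for some $y\in V'$. The same holds for all nearby $y$. For each of them the Hessian vanishes on infinitely many hyperplanes, so it is zero. Analyticity makes $c$ affine on $V$.

Otherwise $b$ has rank at most one on $H_y$ for every $y\in V'$. Let $\hat b$ be the linear map on $\R^{d+1}$ with $\hat b(x,1)=b(x)$. It has rank at least two, but rank at most one on each hyperplane
\[
\hat H_y:=\{(x,s):a(y)\cdot x=c(y)s\}.
\]
So $\ker\hat b$ has dimension $d-1$ and lies in every $\hat H_y$. If $\ker\hat b\subseteq\{s=0\}$, then all the vectors $a(y)$, $y\in V'$, are orthogonal to a single hyperplane of $\R^d$. This contradicts the rank of $a$. Thus $\ker\hat b$ contains a point $(x^*,1)$, and $c(y)=a(y)\cdot x^*$ on $V'$, hence on $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Take the unit normal to $S$ with $\lambda_i\geq0$. The $\lambda_i$ are analytic functions on $S$.

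\emph{Step 1: no $\lambda_i$ vanishes identically.} Suppose that $i$ and $j$ are linked, with $\lambda_i\not\equiv0$ and $\lambda_j\equiv0$. Near a point where $\lambda_i\ne0$, the projection $S\to X_{-i}$ is open. We can therefore choose such a point at which $x_j\mapsto g_i$ has rank at least two. Since $\lambda_j\equiv0$, the wall is locally invariant under translations of $x_j$. Its normal is then independent of $x_j$, and so is the direction of $g_i$, a contradiction. The claim follows because the graph is connected.

Choose a point of $S$ at which every $\lambda_i$ is positive. For fixed $x_{-i}$, the nearby section of $S$ is a hypersurface of $X_i$ with constant normal direction $g_i$, so it is a piece of a hyperplane. By the implicit function theorem, there is a convex product neighborhood $U$ of the chosen point on which $S$ is the zero set of each of the functions
\[
F_i(x):=g_i(x_{-i})\cdot x_i-c_i(x_{-i}),
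\]
with $c_i$ analytic.

\emph{Step 2: the ratios $F_i/F_1$ are rational.} Let $i$ and $j$ be linked. For generic $x_{-ij}$ near the chosen point, Lemma \ref{lem:flat} and its mirror image make $c_i$ affine in $x_j$ and $c_j$ affine in $x_i$. So $F_i$ and $F_j$ are polynomials in $(x_i,x_j)$.

Both are irreducible. Indeed, in any factorization of $F_i$, one factor is independent of $x_i$ and divides every entry of $g_i$. Two of those entries are linearly independent affine functions, so the factor is constant.

The two polynomials vanish on a common piece of hypersurface, so $F_j=\rho(x_{-ij})F_i$ for some $\rho(x_{-ij})\neq0$. Taking mixed derivatives gives $(\partial_ig_j)^{\mathsf T}=\rho\,\partial_jg_i$. Thus $\rho$ is a nonzero rational function. After clearing denominators, the identity extends to $U$ by analyticity. Multiplying along paths in the graph yields $F_i=r_iF_1$, with each $r_i$ a nonzero rational function.

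\emph{Step 3: $F_1$ is rational.} Choose an open product set $U'\subseteq U$ on which the numerators and denominators of the $r_i$ do not vanish. For each $i$, choose affinely independent points $p_{i0},\dots,p_{id_i}\in U_i'$, with barycentric coordinates $\ell_{im}$. Since $r_iF_1$ is affine in $x_i$,
\[
F_1(x)=\sum_{m=0}^{d_i}\ell_{im}(x_i)\,\frac{r_i(p_{im},x_{-i})}{r_i(x)}\,F_1(p_{im},x_{-i})\qquad(x\in U').
\]
Applying this for $i=1,\dots,n$ in turn writes $F_1$ as a combination of finitely many of its values, with rational functions as coefficients. So $F_1$ is rational on $U'$, and hence so is each $c_i$. There are therefore polynomials $q_i\neq0$ and $f_i$ in $x_{-i}$ with $q_ic_i=f_i$. By analyticity this identity holds on $U$.

\emph{Step 4: the function $F$.} The polynomial $Q_i:=q_i\,g_i\cdot x_i-f_i$ has degree one in $x_i$ and vanishes on $S\cap U$. Some irreducible factor $F$ of $Q_1$ vanishes on an open piece of $S\cap U$, and so divides every $Q_i$. This piece projects onto an open subset of $X_{-i}$, so $F$ must depend on $x_i$. Consequently $F$ has degree one in $x_i$, and $Q_i/F$ is independent of $x_i$. Equation \eqref{eq:weights} holds with $h_i=q_i/(Q_i/F)$.
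\end{proof}

\subsection{Signs, Weights, and Reachability}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and let $\Delta(x)\neq0$. By Lemma \ref{lem:boundary}(i), $x$ is a boundary point of $C(x)$. Lemma \ref{lem:walls} gives a wall through $x$ with tangent space $D_x$. Apply Proposition \ref{prop:rigidity} to one such wall to obtain $F$ and $h_1,\dots,h_n$.

Let $O\subseteq X$ be the set on which $\Delta$ and the numerators and denominators of the $h_i$ are all nonzero. By \eqref{eq:weights}, $dF$ annihilates every neutral field, and hence every bracket of neutral fields. At each $x\in O$, the vector $(h_1g_1,\dots,h_ng_n)$ is therefore normal to the wall through $x$. So the numbers $h_i(x_{-i})$ have a common sign $\sigma(x)$.

The function $\sigma$ is locally constant on $O$. It is also unchanged when only one strategy changes, because $h_i$ is independent of $x_i$. Any two points of $O$ can be perturbed so that all the profiles obtained by replacing their strategies one at a time lie in $O$. Hence $\sigma$ is constant. Replacing $F$ by $\sigma F$, we may assume that every $h_i$ is positive on $O$.

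Fix $i$ and $\xi\in\R^{d_i}$. The multi-affine functions $f=\partial_iF\cdot\xi$ and $g=g_i\cdot\xi$ have the same sign on the dense set $O$. Suppose $f(x)>0$ at some $x\in X$. Then $g$ is nonnegative, and not identically zero, near $x$. Multi-affine functions are harmonic, so the minimum principle gives $g(x)>0$. The same argument applies with signs reversed, and with $f$ and $g$ exchanged. Thus $f$ and $g$ have the same sign everywhere, and $F$ is an ordinal potential.

Finally, let $H$ be a multi-affine solution of \eqref{eq:linear}. Then $dH$ also annihilates $D_x$, so $dH=\mu\,dF$ on $O$ for a rational function $\mu$. The $i$th block of this equation shows that $\mu$ is independent of $x_i$. This holds for every $i$, so $\mu$ is constant. Conversely, every $\mu F+\kappa$ solves \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The alternatives exclude each other, because $G$ is nonempty and a game with a potential is acyclic.

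We first show that $G$ is connected. It suffices that the entries of each $g_i$ have no nonconstant common factor. If such a factor involved $x_j$, then the quotient would be independent of $x_j$, and $j$ would not reorder $i$. This is impossible when the graph is complete. In the polymatrix case $g_i$ is an affine map of rank at least two, which also excludes a common factor.

Now suppose that $x\in G$ does not reach $y\in G$. The trap $C(x)$ contains $x$, and by Lemma \ref{lem:boundary}(i) it does not contain $y$ in its interior. Its boundary therefore meets $G$. Lemma \ref{lem:walls}(ii) and Proposition \ref{prop:rigidity} supply a wall $S$ and a function $F$ satisfying \eqref{eq:weights}.

We claim that $h_i$ is independent of $x_j$ whenever $j$ reorders $i$. Fix a generic $x_{-ij}$. Two entries $\gamma,\gamma'$ of $g_i$ are linearly independent affine functions of $x_j$, and we may take $\gamma$ to be nonconstant. The corresponding entries $\varphi,\varphi'$ of $\partial_iF$ are affine and satisfy $\varphi\gamma'=\varphi'\gamma$. The irreducible polynomial $\gamma$ does not divide $\gamma'$, so it divides $\varphi$. Thus $h_i=\varphi/\gamma$ is constant in $x_j$, as claimed.

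If the graph is complete, every $h_i$ is now constant. In the polymatrix case, the claim and the equality of mixed partials of $F$ give
\[
h_i\,\partial_jg_i=h_j\,(\partial_ig_j)^{\mathsf T}
\]
on each link. The two matrices are constant and nonzero, so all the $h_i$ are constant multiples of one another. Each $h_i$ is independent of $x_i$, so again they are all constant.

The vector $(h_1g_1,\dots,h_ng_n)$ is normal to a piece of $S$. The nonzero constants $h_i$ therefore have a common sign, and one of $\pm F$ is a weighted potential.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Role of the Hypotheses}

A connected graph alone does not force a weighted potential. Give three players three actions each, with strategies $x,y,z$ in the open unit triangle of $\R^2$, and set
\[
u_1=x\cdot y,\qquad u_2=u_3=F:=(1+z_1)\,x\cdot y+y\cdot z.
\]
Player 2 is linked to both of the others. The function $F$ is an ordinal potential, since $\partial_1F=(1+z_1)g_1$. But $\partial_1\partial_2u_2=(1+z_1)\,\partial_1\partial_2u_1$, so no constant weights exist. Thus Theorem \ref{thm:dichotomy} needs more than the hypothesis of Theorem \ref{thm:connected}.

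\subsection{General Smooth Games}

When payoffs are not multi-affine, the bracket calculation still gives a local counterpart of the Monderer--Shapley test. Let the $u_i$ be $C^\infty$ near $x^0$, with $g_i(x^0)\ne0$ for all $i$. Call $i$ and $j$ \emph{joined} if, at $x^0$, both $\partial_i\partial_ju_i$ and $\partial_i\partial_ju_j$ are nonzero as bilinear forms on $g_i^\perp\times g_j^\perp$.

\begin{prop}[A Local Differential Test]\label{prop:smooth}
Suppose that the joined pairs form a connected graph. An ordinal potential exists on some product neighborhood of $x^0$ if and only if there are positive smooth functions $\lambda_i$ near $x^0$ such that
\[
\omega:=\sum_i\lambda_i\,g_i\cdot dx_i\qquad\text{satisfies}\qquad\omega\wedge d\omega=0.
\]
Any such weights satisfy
\begin{equation}\label{eq:cross}
\lambda_i\,\partial_i\partial_ju_i=\lambda_j\,\partial_i\partial_ju_j\qquad\text{on }g_i^\perp\times g_j^\perp.
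\end{equation}
\end{prop}

Equation \eqref{eq:cross} determines the weights up to a common factor, and that factor does not affect the condition $\omega\wedge d\omega=0$. The test therefore involves only derivatives of the payoffs.

\subsection{Related Methods}

The principle that inaccessible states produce a potential goes back to Carath\'eodory's \citeyearpar{Car} treatment of entropy. \citet{Sch} uses differential-geometric methods of this kind to find local voting cycles. What is special here is that every wall is flat in each player's strategy, so that one small piece of a wall determines the potential everywhere.

The passage from separately affine descriptions to a single bilinear one has precedents in utility theory \citep{F}. Step 2 in the proof of Proposition \ref{prop:rigidity} compares such descriptions in pairs and transports their scale factors along a graph. \citet{CCZ} use the same device to normalize local representations of preferences over joint distributions.

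\section{Conclusion}\label{sec:conclusion}

In pure strategies, ordinal potential games form a much larger class than weighted potential games. Once players randomize and all of them interact, the two classes coincide, and outside them better replies place essentially no restriction on where play can go. For two players, the exceptions are the three families in Theorem \ref{thm:two}. The case of three or more players with a disconnected interaction graph remains open.

\appendix
\section{Proofs}

\begin{lem}[Payoff-Irrelevant Directions]\label{lem:irrelevant}
Suppose a two-player game has an ordinal potential, and let $E\subseteq\R^{d_2}$ be a subspace orthogonal to $b(x)$ for every $x$. Then either $a$ is constant along $E$, or $a=\alpha(y)v$ with $\alpha$ positive and affine.
\end{lem}

\begin{proof}
Player 2 is indifferent to moves along $E$, so they leave the potential unchanged. They therefore leave player 1's ranking unchanged. Suppose $v:=(\partial_2a)\eta\ne0$ for some $\eta\in E$. For every $y$ and all small $\tau$, the vector $a(y)+\tau v$ must be a positive multiple of $a(y)$. So $a(y)=\alpha(y)v$ with $\alpha(y)\ne0$. The affine function $\alpha$ has constant sign, and we change the sign of $v$ if necessary.
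\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\emph{Sufficiency.} For fixed $y$, each displayed function is affine in $x$, with gradient a positive multiple of $a(y)$. For fixed $x$, each depends on $y$ only through $t$. The derivatives in $t$ are
\[
1,\qquad s_1+M,\qquad \frac{\beta_0s_0+\beta_1s_1+\beta_2}{(\beta_1-\beta_0t)^2}.
\]
Each has the sign of the coefficient of $w$ in $b(x)$, as required.

\emph{Necessity.} Note first that a weighted potential exists whenever $\partial_1\partial_2u_2=\rho\,\partial_1\partial_2u_1$ with $\rho>0$. Indeed, we then have $\rho u_1-u_2=f(x)+k(y)$, and $u_2+f$ is such a potential.

If both $a$ and $b$ have rank at least two, Theorem \ref{thm:dichotomy} gives (i). Otherwise, after exchanging the players if necessary, $b=\beta(x)w$ with $\beta$ affine. If $b\equiv0$, take $w=0$ and $\beta=1$.

Suppose that $a=\alpha(y)v$ with $\alpha$ positive and affine. Apply Lemma \ref{lem:irrelevant} with the players exchanged and $E=v^\perp$. Either $b$ is a positive affine multiple of a fixed vector, which is (ii), or $b$ is an affine function of $v\cdot x$, which is (iii) with the players exchanged.

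Assume from now on that $a$ is not of this form. Lemma \ref{lem:irrelevant} with $E=w^\perp$ gives $a=a_0+ta_1$. If $\beta$ has no zero, then (iii) holds after a possible change in the signs of $\beta$, $w$ and $a_1$.

It remains to treat the case in which $\beta(x^*)=0$ for some $x^*\in X_1$. Here $w\neq0$ and $\beta\not\equiv0$. Apply the lemma once more, with the players exchanged and $E=a_0^\perp\cap a_1^\perp$. Since $b$ vanishes somewhere but not everywhere, it must be constant along $E$. Thus $\beta=\beta_0s_0+\beta_1s_1+\beta_2$.

Fix $y$, and suppose that some $\xi\perp a(y)$ has $a_1\cdot\xi>0$. Take $\xi$ small, and take a small $\eta$ with $w\cdot\eta>0$. Along the closed path
\[
(x^*,y),\quad(x^*+\xi,y),\quad(x^*+\xi,y+\eta),\quad(x^*,y+\eta),\quad(x^*,y),
\]
the movers gain
\[
0,\qquad(\beta_1-\beta_0t)(a_1\cdot\xi)(w\cdot\eta),\qquad-(a_1\cdot\xi)(w\cdot\eta),\qquad0.
\]
The changes in the potential have these signs and sum to zero. Hence $\beta_1-\beta_0t>0$.

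If $a_0$ and $a_1$ are linearly independent, such a $\xi$ exists for every $y$. We obtain (iv) when $\beta_0\ne0$, and (i) with $\rho=\beta_1$ when $\beta_0=0$.

If they are dependent, then $a$ has rank at most one. By our assumption on $a$, it vanishes at some $y$ but not identically. So $a_1\ne0$, the vector $a_0$ is a multiple of $a_1$, and we may take $\beta_0=0$. A suitable $\xi$ exists at that $y$. Hence $\beta_1>0$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We use the Frobenius theorem and the Chow--Rashevskii theorem. The latter says that if a family of smooth vector fields and their iterated brackets span the tangent spaces of a connected manifold, then their flows connect any two of its points.

Define neutral fields by \eqref{eq:neutral}. Their flows leave $x_{-i}$ and $u_i$ unchanged, and \eqref{eq:bracket} still holds. The spanning-tree argument of Lemma \ref{lem:span} gives $\dim D_x\ge N-1$ near $x^0$. Moreover, if a nonvanishing form $\sum_i\lambda_ig_i\cdot dx_i$ is integrable, then it annihilates the brackets of neutral fields. By \eqref{eq:bracket}, this is \eqref{eq:cross}.

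Suppose $P$ is an ordinal potential near $x^0$. It is constant along neutral flows, but it is not constant on any open set. By the Chow--Rashevskii theorem, the iterated brackets nowhere span $\R^N$. So $D$ is an involutive distribution of hyperplanes. In a small Frobenius chart, its leaves are the connected level sets of a submersion $\Phi$. Applying the Chow--Rashevskii theorem on each leaf gives $P=\chi\circ\Phi$ for some function $\chi$.

Write $\partial_i\Phi=\lambda_ig_i$. Some $\lambda_i(x^0)$ is nonzero, so by \eqref{eq:cross} and connectedness all of them are. Moving player $i$ alone through $x^0$ shows that $\chi$ is strictly monotone near $\Phi(x^0)$, in the direction given by the sign of $\lambda_i(x^0)$. All these signs therefore agree, and one of $\pm d\Phi$ is the required form $\omega$.

Conversely, if $\omega\wedge d\omega=0$, the Frobenius theorem gives a function $\Phi$ with $d\Phi=\mu\omega$ and $\mu>0$. Take local coordinates consisting of $x_{-i}$, the payoff $u_i$, and $d_i-1$ of the coordinates of $x_i$. On a box in these coordinates, $\Phi$ depends only on $(u_i,x_{-i})$ and is strictly increasing in $u_i$. So $\Phi$ is an ordinal potential on any product neighborhood contained in all $n$ of these boxes.
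\end{proof}

\end{document}
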